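# Localized quantum states as classical averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected nilpotent Lie group, $x$ a point of a coadjoint orbit $X$, and $H$ a maximal subgroup subordinate to $x$. F. Ziegler proved that exactly one quantum state for $X$ is localized at $\{x_{|\mathfrak h}\}$. His proof of existence goes through spectral measures on Bohr compactifications and a density theorem for polynomial images. We show that none of this is needed, because existence and uniqueness are two cases of one short lemma on invariant states. Applied to $G$, the lemma gives uniqueness. Applied to the additive group $\mathfrak g$, it shows that the state is an average over the classical orbit $H(x)$, and Souriau's inequalities then say only that an average does not exceed a supremum.

## 1. Introduction: The localization theorem

*On a nilpotent group, a state localized by a maximal subordinate subgroup is a classical average.* We use this observation to give a short proof of the existence and uniqueness theorem [Z13, (5.1)], which goes back to [Z96, 6.3]. Two definitions are needed to state it. (States, GNS modules and invariant means are recalled in the Appendix. No continuity is required of them.)

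**(1.1) Definition** ([S88], [Z13]). Let $X$ be a coadjoint orbit of a Lie group $G$. A state $m$ of $G$ is ***quantum for*** $X$ if

$$\Bigl|\sum_j c_j\,m(\exp Z_j)\Bigr|\leqslant\sup_{y\in X}\Bigl|\sum_j c_j\,e^{i\langle y,Z_j\rangle}\Bigr| \tag{1.2}$$

for all finite families of complex numbers $c_j$ and commuting $Z_j\in\mathfrak g$. Let $Y\subset X_{|\mathfrak h}$ be a coadjoint orbit of a closed subgroup $H$. Such a state is ***localized at*** $Y$ if in addition $m_{|H}$ is quantum for $Y$.

Now let $G$ be connected, simply connected and nilpotent. Then $\exp:\mathfrak g\to G$ is a diffeomorphism, and it matches subalgebras $\mathfrak h$ with closed connected subgroups $H=\exp\mathfrak h$ [CG90, §1.2]. Fix $x\in X$. One calls $\mathfrak h$ and $H$ ***subordinate to*** $x$ if $\langle x,[\mathfrak h,\mathfrak h]\rangle=0$. In that case $H$ fixes $x_{|\mathfrak h}$, and

$$\chi(\exp W)=e^{i\langle x,W\rangle}\qquad(W\in\mathfrak h)$$

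defines a character of $H$. We write $\chi^\bullet$ for the function on $G$ which equals $\chi$ on $H$ and $0$ elsewhere.

**(1.3) Theorem** (Ziegler). *Suppose $H$ is maximal among the connected subgroups subordinate to $x$. Then $\chi^\bullet$ is a quantum state for $X$ localized at $\{x_{|\mathfrak h}\}$, and there is no other. Its GNS module is the discretely induced module $\operatorname{ind}_H^G\chi$.*

Note that $H$ need not be a polarization. In [Z13], uniqueness is proved by a two-case induction along the tower of normalizers of $H$. Existence is the longer half, and it draws on three further results:

- Souriau's theorem that a state is quantum if and only if its GNS module is [Z13, (3.3)];
- a translation of (1.2), by the Bochner and Stone–Weierstrass theorems, into a support condition on Bohr compactifications [Z13, (3.4)];
- the Bohr density of $X$ in its affine hull [HZ15, Thm 2], which rests in turn on [Z93].

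We use none of these, and put no oscillatory estimate in their place. Instead we show that the uniqueness argument, suitably stated, also proves existence. The plan is as follows.

- In §2 we prove a lemma about abstract groups, which forces certain invariant states to vanish off a subgroup.
- In §3 we apply it to $G$ and to $(\mathfrak g,+)$. The first application is uniqueness. The second gives, for any invariant mean $M$ on $H$, the formula
$$\chi^\bullet(\exp Z)=M_h\bigl(e^{i\langle h(x),Z\rangle}\bigr)\qquad(Z\in\mathfrak g), \tag{1.4}$$
from which (1.2) is immediate.
- In §4 we illustrate (1.4), and find that the Bohr density theorem is itself a consequence of the lemma.

The Appendix records the three textbook facts we use. The separate results of [Z13] on compact groups and on Euclid's group are not treated here.

The two devices in our lemma, an eigenvector identity and Bessel's inequality, are those of Ziegler's uniqueness proof. The second is also familiar from the study of traces on nilpotent groups [H77, CM84]. Bekka and Francini state it for states invariant under a group of automorphisms [BF20, §2.1]. They also compare traces on a unipotent group with invariant states of its Lie algebra [BF20, §3], which is the closest analogue of §3 known to us. Averages over orbits are used to prove Bohr density in [HZ15]. What appears to be new is the formula (1.4), with its average over $H(x)$ rather than $X$, and the resulting derivation of existence from the uniqueness argument.

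## 2. Invariant states that must vanish

If a state $n(a)=(\varphi,a\varphi)$ of a group $N$ (A.2) restricts to a character $\chi$ of a subgroup $L$, then equality holds in the Cauchy–Schwarz inequality $|(\varphi,b\varphi)|\leqslant1$ for each $b\in L$. Therefore

$$b\varphi=\chi(b)\varphi\quad\text{and}\quad n(ab)=n(a)\chi(b)\qquad(a\in N,\ b\in L). \tag{2.1}$$

**(2.2) Lemma.** *Let a group $H$ act by automorphisms on a group $N$, preserving a subgroup $L$, and let $\chi$ be a character of $L$. Write $\delta_h(a)=a^{-1}h(a)$, and assume:*

(a) *for each $k\geqslant1$, every element of $H$ is a $k$-th power;*

(b) *for some $r$, every composite $\delta_{h_r}\circ\dots\circ\delta_{h_1}$ maps $N$ to $\{e\}$;*

(c) *if $\delta_h(a)\in\operatorname{Ker}\chi$ for all $h\in H$, then $a\in L$.*

*Then every $H$-invariant state $n$ of $N$ with $n_{|L}=\chi$ vanishes outside $L$.*

*Proof.* Call $a$ *stray* if $a\notin L$ and $n(a)\neq0$. We show that if $a$ is stray, then so is $\delta_h(a)$ for some $h$. Since $e$ is not stray, (b) will then exclude stray elements altogether.

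First, $H$ does not fix the point $aL$ of $N/L$. Otherwise every $\delta_h(a)$ would lie in $L$, and (2.1) would give

$$n(a)=n(h(a))=n(a\,\delta_h(a))=n(a)\,\chi(\delta_h(a)).$$

So every $\delta_h(a)$ would lie in $\operatorname{Ker}\chi$, contrary to (c). It follows that the orbit of $aL$ is infinite. Indeed, if it had $d$ points it would be fixed pointwise by every power $h^{d!}$, hence by all of $H$ according to (a).

Choose $h_1,h_2,\dots$ so that the cosets $h_j(a)L$ are distinct. The unit vectors $h_j(a)\varphi$ all have the same nonzero inner product $n(a)$ with $\varphi$. By Bessel's inequality they cannot be pairwise orthogonal. So for some $j\ne k$, putting $h=h_j^{-1}h_k$ and using invariance, we have

$$0\neq\bigl(h_j(a)\varphi,\,h_k(a)\varphi\bigr)=n\bigl(h_j(a)^{-1}h_k(a)\bigr)=n(\delta_h(a)).$$

Moreover $\delta_h(a)\notin L$, because $h(a)L\neq aL$. Thus $\delta_h(a)$ is stray. ∎

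## 3. Nilpotent groups

We return to the setting of Theorem (1.3). The lemma has a quantum case and a classical case, which we check together.

**(3.1) Proposition.**

(Q) *A state of $G$ which equals $\chi$ on $H$ must be $\chi^\bullet$.*

(C) *An $\operatorname{Ad}(H)$-invariant state of the additive group $\mathfrak g$ which equals $\chi\circ\exp$ on $\mathfrak h$ must be $\chi^\bullet\circ\exp$.*

*Proof.* In case (Q) the state is automatically invariant under conjugation by $H$, since (2.1) gives $(\varphi,hgh^{-1}\varphi)=(h^{-1}\varphi,gh^{-1}\varphi)=(\varphi,g\varphi)$. So it is enough to verify the hypotheses of (2.2) for the following data.

| | $N$ | $L$ | character | $\delta_h$ |
|---|---|---|---|---|
| (Q) | $G$ | $H$ | $\chi$ | $g\mapsto g^{-1}hgh^{-1}$ |
| (C) | $\mathfrak g$ | $\mathfrak h$ | $\chi\circ\exp$ | $Z\mapsto\operatorname{Ad}(h)Z-Z$ |

Hypothesis (a) holds because $\exp W=\exp(W/k)^k$. Hypothesis (b) holds because $\delta_h$ maps each term of the lower central series of $G$, respectively $\mathfrak g$, into the next.

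For (c), put $\mathfrak k=\mathfrak h\cap\operatorname{Ker}x$. In both cases, a smooth curve through the identity in the kernel of the character has its tangent vector there in $\mathfrak k$. Suppose that $g=\exp Z$, respectively $Z$, is sent into that kernel by every $\delta_h$. Take $h=\exp(tW)$ with $W\in\mathfrak h$, and differentiate at $t=0$.

In case (C) we get $[W,Z]\in\mathfrak k$. In case (Q) we find that the nilpotent operator $u=\operatorname{Ad}(g^{-1})-1$ maps $\mathfrak h$ into $\mathfrak k\subset\mathfrak h$. Hence so does $-\operatorname{ad}Z=u-\frac12u^2+\frac13u^3-\cdots$.

Either way $[Z,\mathfrak h]\subset\mathfrak k$. This makes $\mathfrak h+\mathbf RZ$ a subalgebra subordinate to $x$, so $Z\in\mathfrak h$ by maximality. ∎

*Proof of Theorem* (1.3). *Uniqueness.* Let $m$ be localized at $\{x_{|\mathfrak h}\}$, and let $W\in\mathfrak h$. Apply (1.2) to $m_{|H}$ and this one-point orbit, with $(Z_1,Z_2)=(W,0)$ and $(c_1,c_2)=(1,-e^{i\langle x,W\rangle})$. The right-hand side is zero, so $m(\exp W)=\chi(\exp W)$. Now (3.1Q) gives $m=\chi^\bullet$.

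*Existence.* By (A.3), $\chi^\bullet$ is a state with GNS module $\operatorname{ind}_H^G\chi$. Its restriction $\chi$ satisfies (1.2) for $\{x_{|\mathfrak h}\}$, with equality. It remains to prove (1.2) for $X$. Choose an invariant mean $M$ on the nilpotent group $H$ (A.4), and put

$$n(Z)=M_h\bigl(e^{i\langle h(x),Z\rangle}\bigr)\qquad(Z\in\mathfrak g).$$

This is a state of $(\mathfrak g,+)$, being a mean of characters: we have $n(0)=1$ and

$$\sum_{j,k}\bar c_jc_k\,n(Z_k-Z_j)=M_h\Bigl(\Bigl|\sum_kc_ke^{i\langle h(x),Z_k\rangle}\Bigr|^2\Bigr)\geqslant0.$$

It is $\operatorname{Ad}(H)$-invariant, because $M$ is left invariant and $\langle h(x),\operatorname{Ad}(s)Z\rangle=\langle s^{-1}h(x),Z\rangle$. It equals $\chi\circ\exp$ on $\mathfrak h$, because $H$ fixes $x_{|\mathfrak h}$. So (3.1C) gives $n=\chi^\bullet\circ\exp$, which is (1.4). Consequently

$$\Bigl|\sum_jc_j\,\chi^\bullet(\exp Z_j)\Bigr|=\Bigl|M_h\Bigl(\sum_jc_je^{i\langle h(x),Z_j\rangle}\Bigr)\Bigr|\leqslant\sup_{y\in H(x)}\Bigl|\sum_jc_je^{i\langle y,Z_j\rangle}\Bigr|. \tag{3.2}$$

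Since $H(x)\subset X$, the proof is complete. ∎

## 4. Bargmann's orbit and Bohr density

Nothing in this section is needed for the theorem.

**(4.1) Example** (Bargmann's orbit; cf. [Z13, §5]). Let $\mathfrak g$ have basis $A,B,C,E$, with nonzero brackets $[B,C]=A$ and $[B,E]=C$. Write $Z=\alpha A+\beta B+\gamma C+\varepsilon E$, and let $\langle x,Z\rangle=-\alpha$.

The subalgebra $\mathfrak h=\mathbf RA+\mathbf RB$ is subordinate to $x$. It is maximal, since $\langle x,[B,Z]\rangle=-\gamma$ and $\langle x,[B,[B,Z]]\rangle=-\varepsilon$. It is not a polarization, since both $G/H$ and $X$ have dimension 2. The orbit $H(x)$ is a parabola, and (1.4) reads

$$M_p\bigl(e^{i(\gamma p-\varepsilon p^2/2)}\bigr)=\begin{cases}1&\text{if }\gamma=\varepsilon=0,\\0&\text{otherwise,}\end{cases}$$

for any invariant mean on $\mathbf R$. Thus the cancellation in these Fresnel averages comes out of the lemma, with no integral to estimate.

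**(4.2) Remarks.** (a) Inequality (3.2) is stronger than the theorem requires. The $Z_j$ need not commute, and the supremum is taken over $H(x)$ only.

(b) The irreducibility of $\operatorname{ind}_H^G\chi$, obtained in [Z13, (5.6a)] from the Mackey–Shoda criterion, also follows from (3.1Q). Suppose $\chi^\bullet$ is a proper convex combination of two states. Both equal $\chi$ on $H$, because numbers of modulus 1 are extreme in the unit disk. So both equal $\chi^\bullet$, which is therefore pure.

(c) The Bohr density theorem used in [Z13] is a third case of (2.2). Let all of $G$ act on $N=\mathfrak g$, let $L$ consist of those $Z$ for which $\langle\,\cdot\,,Z\rangle$ is constant on $X$, and take the character $e^{ix}$ of $L$. Hypotheses (a) and (b) hold as before. So does (c), since the continuous function $g\mapsto\langle x,\operatorname{Ad}(g)Z-Z\rangle$ must vanish if its values lie in $2\pi\mathbf Z$. Arguing as in §3 with an invariant mean on $G$, we get

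$$M_g\bigl(e^{i\langle g(x),Z\rangle}\bigr)=1_L(Z)\,e^{i\langle x,Z\rangle}.$$

Let $S$ be the compact coset of all characters of the discrete group $\mathfrak g$ that agree with $e^{ix}$ on $L$. The right-hand side is the Fourier transform of the Haar probability measure on $S$. By Stone–Weierstrass, $M_g(f(g(x)))=\int_Sf$ for every continuous $f$ on $S$. So a continuous $f\geqslant0$ that vanishes on $X$ vanishes on $S$. Hence $X$ is dense in $S$, which contains the affine hull of $X$.

## Appendix: States, discrete induction, means

**(A.1) Definitions.** A ***state*** of a group $N$ is a function $n:N\to\mathbf C$ such that $n(e)=1$ and $\sum_{j,k}\bar c_jc_k\,n(a_j^{-1}a_k)\geqslant0$ for all finite families $c_j\in\mathbf C$, $a_j\in N$. It is ***pure*** if it is extreme among states. A ***character*** is a homomorphism into $\mathrm U(1)$. Inner products are linear in their second argument.

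A ***mean*** on a group $H$ is a linear functional $M$ on the space of all bounded functions $f:H\to\mathbf C$, such that $M(1)=1$, $M(f)\geqslant0$ when $f\geqslant0$, and $|M(f)|\leqslant\sup|f|$. We write $M_h(f(h))$ for $M(f)$. The mean is ***invariant*** if $M_h(f(sh))=M_h(f(h))$ for all $s\in H$.

**(A.2) Theorem** (Gel'fand–Naimark–Segal; [BHV08, §§C.4–C.5]). *The states of $N$ are the functions $n(a)=(\varphi,a\varphi)$, where $\varphi$ is a cyclic unit vector in a unitary $N$-module. The state determines this **GNS module** and its vector up to isomorphism. The module is irreducible if and only if the state is pure.*

Given a character $\chi$ of a subgroup $H\subset G$, the module $\operatorname{ind}_H^G\chi$ consists of the functions $f:G\to\mathbf C$ with $f(gh)=\overline{\chi(h)}f(g)$ for $h\in H$ and $\sum_{gH\in G/H}|f(g)|^2<\infty$. The action is $(gf)(g')=f(g^{-1}g')$.

**(A.3) Proposition** (cf. [B63]). *The function $\chi^\bullet$ is a state, and its GNS module is $\operatorname{ind}_H^G\chi$.*

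*Proof.* Let $\varphi=\overline{\chi^\bullet}$. The translate $g\varphi$ is a unit vector spanning the functions in $\operatorname{ind}_H^G\chi$ that are supported on $gH$. So $\varphi$ is cyclic, and $(\varphi,g\varphi)=\varphi(g^{-1})=\chi^\bullet(g)$. ∎

**(A.4) Theorem** (von Neumann [N29]). *Every solvable group $H$ has an invariant mean.*

*Proof* (the usual Markov–Kakutani argument). The means form a nonempty, weak\* compact, convex set, on which $H$ acts by continuous affine maps. We show that any such action has a fixed point. A single map $T$ fixes every cluster point of the averages $\frac1k(M+TM+\dots+T^{k-1}M)$. Its fixed set is compact, convex, and stable under the maps that commute with $T$. So finitely many commuting maps have a common fixed point, and by compactness so does an abelian group. In general, induct on the derived length, letting $H/[H,H]$ act on the fixed set of $[H,H]$. ∎
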